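\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=0pt}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Splus}{\mathcal{S}_+^d}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ms}{\mathcal{M}}
\newcommand{\Tm}{\mathcal{T}}
\newcommand{\dO}{d_\Omega}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Optimal metrics for Poincar\'e inequalities: closed forms, non-uniqueness, and the exact constant on any domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The speed of a preconditioned Langevin diffusion is governed by a Poincar\'e inequality with a matrix weight. Cui, Tong and Zahm asked for the best weight with prescribed average trace, and showed that the constant $1$ is attained when the measure has a twice continuously differentiable moment map. We remove this hypothesis. The constant $1$ is attained by an explicit metric for every measure with finite covariance and an almost everywhere positive density on a convex domain, even in the presence of a singular part. The optimal metric is unique in dimension one and never in higher dimension. On an arbitrary domain, we show that the optimal constant is the largest variance of a short map into Hilbert space, divided by the trace of the covariance. For densities on simply connected planar domains we solve the problem completely: the optimal constant is the ratio of the geodesic variance to the Euclidean variance, and an optimal metric exists if and only if the domain is star-shaped about the mean.
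\end{abstract}

\section{Introduction}

Poincar\'e inequalities measure how fast a reversible diffusion forgets its initial condition \cite{BGL}. Since many diffusions share the same equilibrium, it is natural to look for the one with the best inequality. Let $\Omega\subset\R^d$ be a connected open set. Throughout the paper we assume:
\begin{itemize}
\item[(H)] $\mu$ is a probability measure on $\Omega$ with finite second moment, and the density $\rho$ of its absolutely continuous part is positive almost everywhere on $\Omega$.
\end{itemize}
We write $m$ and $\Cov_\mu$ for the mean and the covariance of $\mu$. A \emph{metric} is a Borel field $W$ on $\Omega$ with values in the cone $\Splus$ of symmetric positive semidefinite matrices. Its Poincar\'e constant $C(\mu,W)$ is the least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:PI}
 \Var_\mu(f):=\frac12\iint|f(x)-f(y)|^2\,\d\mu(x)\,\d\mu(y)\le C\int\nabla f^\top W\nabla f\,\d\mu
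\end{equation}
for all $f\in C^1(\Omega)$. In the smooth setting, the Langevin diffusion with diffusion matrix $W$ and equilibrium $\mu$ converges in chi-square divergence at the rate $e^{-2t/C(\mu,W)}$. This led Cui, Tong and Zahm \cite{CTZ} to the problem
\begin{equation}\label{eq:min}
 C_*(\mu)=\inf\Big\{C(\mu,W):\ \int\trace(W)\,\d\mu=\trace(\Cov_\mu)\Big\}.
\end{equation}
Testing \eqref{eq:PI} on the coordinates gives $C_*(\mu)\ge1$. We call $W$ \emph{optimal} if it satisfies the constraint and $C(\mu,W)=C_*(\mu)<\infty$. A related problem on the torus, with another normalization, is studied in \cite{LPRSS}.

The following was known about \eqref{eq:min}.
\begin{itemize}
\item \emph{Existence.} Suppose that $\mu$ is the image of $e^{-\varphi}\d z$ under $\nabla\varphi$, with $\varphi$ strictly convex and $C^2$. Then $\mathrm{Hess}\,\varphi\circ(\nabla\varphi)^{-1}$ is optimal and $C_*(\mu)=1$ \cite[Theorem 2.1]{CTZ}; the inequality is due to Fathi \cite{Fathi}. The \emph{moment map} $\varphi$ exists in great generality \cite{CK}, but its regularity relies on Monge--Amp\`ere theory \cite{BB}.
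\item \emph{Closed forms.} An optimal metric is explicit for $d=1$ \cite{Saumard}, hence for product measures \cite{CTZ}. In general it has been regarded as intractable. Baptista and Zahm \cite{BZ} recently proposed an explicit substitute, whose constant is bounded by the supremum of the ratio of $\rho$ to a Gaussian density.
\item \emph{Uniqueness.} A metric with constant $1$ is a Stein kernel \cite[Theorem 3.2]{CTZ}. Whether optimal metrics, or positive semidefinite Stein kernels, are unique is asked in \cite[Section 7]{CTZ}.
\item \emph{Non-convex domains.} For an H-shaped domain, the computations of \cite{CTZ} stop at $C(\mu,W)^{-1}=0.9166$. On finite graphs, the analogue of \eqref{eq:min} is dual to \emph{maximum variance unfolding} \cite{SBXD,GHW}. Nayatani \cite{Nay} formulated the corresponding pair of problems on closed manifolds, proved weak duality, and solved several homogeneous examples.
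\end{itemize}

This paper makes four contributions. In Section \ref{sec:exist} we show that an optimal metric with constant $1$ exists for every $\mu$ satisfying (H) on a convex domain, and for every density on a domain that is star-shaped about $m$. For a density on a convex domain, extended by zero, one solution is
\begin{equation}\label{eq:chord}
 W(z)=\frac{1}{2\rho(z)}\int_0^1\!\int_{\R^d}hh^\top\rho(z-th)\,\rho\big(z+(1-t)h\big)\,\d h\,\d t .
\end{equation}
In Section \ref{sec:unique} we show that, in all these cases, the solution is unique if and only if $d=1$. In Section \ref{sec:dual} we determine $C_*(\mu)$ on every domain by proving strong duality. In Section \ref{sec:planar} we solve the dual problem on simply connected planar domains. With $\dO$ the intrinsic distance of $\Omega$, that is, the infimum of the lengths of paths in $\Omega$, the result is
\[
 C_*(\mu)=\frac{\inf_{p\in\Omega}\int\dO(p,x)^2\,\d\mu(x)}{\int|x-m|^2\,\d\mu(x)} .
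\]
We also decide exactly when the infimum in \eqref{eq:min} is attained for a density on such a domain. Section \ref{sec:examples} treats Gaussian mixtures, an H-shaped domain and the annulus.

\section{Existence of optimal metrics in closed form}\label{sec:exist}

It is convenient to work with $W\rho$ in place of $W$. Let $\Ms$ be the cone of Lebesgue integrable fields $\sigma:\Omega\to\Splus$. For $\sigma\in\Ms$ and a locally Lipschitz map $F:\Omega\to\R^N$, set
\[
 \Tm(\sigma)=\int_\Omega\trace(\sigma)\,\d x,\qquad \En_\sigma(F)=\sum_{j=1}^N\int_\Omega\nabla F_j^\top\sigma\nabla F_j\,\d x .
\]
By (H), every $\sigma\in\Ms$ satisfies $\sigma\,\d x=W\d\mu$ for some metric $W$. Indeed, take $W=0$ on a Lebesgue null set carrying the singular part of $\mu$, and $W=\sigma/\rho$ elsewhere. After rescaling $W$, we obtain
\begin{equation}\label{eq:reduction}
 \Var_\mu\le\En_\sigma\ \text{ on }C^1(\Omega)\qquad\Longrightarrow\qquad C_*(\mu)\le\frac{\Tm(\sigma)}{\trace(\Cov_\mu)} .
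\end{equation}
If moreover $\Tm(\sigma)=\trace(\Cov_\mu)$, then $W$ is optimal with constant $1$.

All our fields come from families of paths, as in the method of canonical paths \cite{DS}.

\begin{lemma}\label{lem:paths}
Let $\pi$ be a $\sigma$-finite measure on a parameter space, and let $\gamma_\xi:[0,1]\to\Omega$ be a measurable family of Lipschitz paths with $\iint|\gamma_\xi'|^2\,\d t\,\d\pi<\infty$. Assume that the image of $\pi\otimes\d t$ under $(\xi,t)\mapsto\gamma_\xi(t)$ vanishes on Lebesgue null sets. Then there is $\sigma\in\Ms$ such that
\begin{equation}\label{eq:sigma}
 \int\trace(A\sigma)\,\d x=\iint_0^1\gamma_\xi'(t)^\top A(\gamma_\xi(t))\,\gamma_\xi'(t)\,\d t\,\d\pi(\xi)
\end{equation}
for every Borel field $A:\Omega\to\Splus$. In particular, for $f\in C^1(\Omega)$,
\[
 \Tm(\sigma)=\iint_0^1|\gamma_\xi'|^2\,\d t\,\d\pi,\qquad \int\big|f(\gamma_\xi(1))-f(\gamma_\xi(0))\big|^2\d\pi\le\En_\sigma(f).
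\]
\end{lemma}

\begin{proof}
The image of $\gamma_\xi'\gamma_\xi'^\top\,\d t\,\d\pi$ is a finite, absolutely continuous, $\Splus$-valued measure. Let $\sigma$ be its density. Take $A=I_d$ for the first consequence. For the second, take $A=\nabla f\nabla f^\top$ and apply the Cauchy--Schwarz inequality in $t$.
\end{proof}

We say that $\Omega$ is \emph{star-shaped about} $p$ if $[p,x]\subset\Omega$ for all $x\in\Omega$. This includes the requirement $p\in\Omega$.

\begin{theorem}[Existence without regularity]\label{th:exist}
Assume (H). An optimal metric with $C(\mu,W)=1$ exists in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ is convex and $\mu$ is absolutely continuous. Then \eqref{eq:chord} is optimal, and it is positive definite almost everywhere.
\item $\Omega$ is star-shaped about every point of some ball centred at $m$. This holds in particular when $\Omega$ is convex, and $\mu$ may have a singular part.
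\item $\Omega$ is star-shaped about $m$ and $\mu$ is absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
Translate so that $m=0$. In each case we construct a measure $\pi$ on pairs $(x,y)$ with $[x,y]\subset\Omega$ such that
\begin{equation}\label{eq:network}
 \Var_\mu(f)\le\int|f(x)-f(y)|^2\,\d\pi\quad\text{for }f\in C^1(\Omega),\qquad \int|x-y|^2\,\d\pi=\trace(\Cov_\mu).
\end{equation}
We also check that, for $0<t<1$, the image of $\pi$ under $(x,y)\mapsto(1-t)x+ty$ vanishes on null sets. Lemma \ref{lem:paths}, applied to the segments, and \eqref{eq:reduction} then give an optimal metric.

(i) Take $\pi=\frac12\mu\otimes\mu$. Then \eqref{eq:network} holds by definition of the variance, and a convex combination of independent absolutely continuous vectors is absolutely continuous. The change of variables $z=(1-t)x+ty$, $h=y-x$ has Jacobian $1$, and turns \eqref{eq:sigma} into \eqref{eq:chord}. For fixed $z\in\Omega$ and $t\in(0,1)$, both density factors in \eqref{eq:chord} are positive for almost every small $h$. Hence $W(z)$ is positive definite wherever it is defined.

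(ii) Let $B$ be a closed ball of radius $R$ centred at $0$ such that $\Omega$ is star-shaped about each of its points. Define a probability measure $\lambda$ and a number $\theta>0$ by
\[
 \theta\,\d\lambda=\min\{\rho(x),\rho(-x)\}\,\mathbf 1_B(x)\,\d x .
\]
Then $\lambda$ is even, $\theta\lambda\le\mu$, and $S=\Cov_\lambda$ is invertible. For $a>0$ put $s=\sqrt{a/(1+a)}$, and let $\nu$ be the image of $\lambda$ under $y\mapsto sy$. Set
\begin{equation}\label{eq:bridge}
 \pi=\mu\otimes\nu+a\,k\,(\lambda\otimes\nu),\qquad k(x,y)=1+s^{-2}x^\top S^{-1}y .
\end{equation}
On the support of $\lambda\otimes\nu$ we have $ak\ge-\sqrt{a(1+a)}\,R^2\|S^{-1}\|$. We take $a$ so small that this is at least $-\theta$. Then $\pi\ge0$. Since $\pi\ll\mu\otimes\nu$ and $\nu$ is absolutely continuous, the condition on null sets holds.

Let $f\in C^1(\Omega)$. Subtracting a constant, assume $\int f\,\d\nu=0$, and put $v=s^{-2}S^{-1}\int yf(y)\,\d\nu$. The function $y\mapsto v^\top y$ is the projection of $f$ onto the linear functions in $L^2(\nu)$. Therefore
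\[
 (1+a)\int f^2\,\d\nu\ \ge\ (1+a)s^2\,v^\top Sv=a\int(v^\top x)^2\,\d\lambda .
\]
Since $\lambda$ and $\nu$ are centred, expanding the square gives
\begin{align*}
 \int|f(x)-f(y)|^2\,\d\pi
 &=\int f^2\,\d\mu+(1+a)\int f^2\,\d\nu+a\int f^2\,\d\lambda-2a\int f(x)\,v^\top x\,\d\lambda\\
 &\ge\int f^2\,\d\mu+a\int\big(f(x)-v^\top x\big)^2\d\lambda\ \ge\ \Var_\mu(f).
\end{align*}
All terms are finite except possibly $\int f^2\d\mu$. For linear $f$ we have $v=\nabla f$ and every inequality is an equality. Summing over the coordinates gives the second part of \eqref{eq:network}.

(iii) Choose $\varepsilon>0$ such that the closed ball $B$ of radius $\varepsilon$ about $0$ lies in $\Omega$. Set
\[
 \tau(x)=\frac{\varepsilon}{\varepsilon+|x|},\qquad T(x)=\tau(x)\,x\in B .
\]
Let $\mu'$ be the image of $\tau^{-1}\mu$ under $T$. It has mass $M=1+\varepsilon^{-1}\int|x|\,\d\mu$, and it is centred because $\int\tau^{-1}T\,\d\mu=0$. Let $\pi_1$ be the image of $(1-\tau)^{-1}\mu$ under $x\mapsto(x,Tx)$, and set
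\begin{equation}\label{eq:contract}
 \pi=\pi_1+\frac1{2M}\,\mu'\otimes\mu' .
\end{equation}
For $0<t\le1$, the map $(1-t)\,\mathrm{Id}+tT$ is a diffeomorphism of $\R^d\setminus\{0\}$ onto its image. Thus $\mu'$ is absolutely continuous, and the condition on null sets holds for both terms. With $c=M^{-1}\int f\,\d\mu'$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:series}
 |f(x)-c|^2\le\frac{|f(x)-f(Tx)|^2}{1-\tau(x)}+\frac{|f(Tx)-c|^2}{\tau(x)} .
\end{equation}
Integrating against $\mu$ yields the first part of \eqref{eq:network}. Finally,
\[
 \int|x-y|^2\,\d\pi=\int(1-\tau)|x|^2\,\d\mu+\int\tau|x|^2\,\d\mu=\trace(\Cov_\mu).\qedhere
\]
\end{proof}

Theorem \ref{th:exist} contains the existence statement of \cite[Theorem 2.1]{CTZ}. Indeed, if $\varphi\in C^2(\R^d)$ is strictly convex, then $\nabla\varphi$ is a bijection onto an open convex set $\Omega$ \cite[Theorem 26.5]{Rock}. It maps null sets to null sets, so a moment measure of $\varphi$ with finite covariance satisfies (H). The inclusion is strict. The Monge--Amp\`ere equation forces $1/\rho$ to have a continuous version when $\varphi$ is $C^2$, which already excludes piecewise constant densities with a jump.

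The positivity in (H) cannot simply be dropped. For $d=1$ it is necessary for the existence of a Stein kernel \cite{Dobler}, hence of a metric with constant $1$. In that dimension, \eqref{eq:chord} is the Goldstein--Reinert construction of the zero-bias distribution from two independent copies \cite{GR}.

Formula \eqref{eq:chord} also inherits the smoothness of $\rho$. Suppose that $\Omega=\R^d$, that $\rho>0$ is $C^k$, and that its derivatives of orders $0,\dots,k$ are $O(|x|^{-d-2-\delta})$ for some $\delta>0$. One of the points $z-th$ and $z+(1-t)h$ has norm at least $|h|/2$. So we may differentiate under the integral, and $W$ is $C^k$ and positive definite everywhere.

\section{Non-uniqueness of optimal metrics}\label{sec:unique}

The free parameters in \eqref{eq:bridge} and \eqref{eq:contract} settle the uniqueness question of \cite{CTZ}.

\begin{theorem}\label{th:unique}
Consider any of the three cases of Theorem \ref{th:exist}. If $d=1$, the optimal metric is unique up to $\mu$-null sets. If $d\ge2$, there is a continuum of optimal metrics, and hence of positive semidefinite Stein kernels.
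\end{theorem}

\begin{proof}
Let $m=0$ and let $W$ be optimal. By \cite[Theorems 3.1 and 3.2]{CTZ}, linear functions give equality in \eqref{eq:PI}, and perturbing them yields the Stein identity
\[
 \int W\nabla f\,\d\mu=\int xf\,\d\mu
\]
for all bounded $f\in C^1(\Omega)$ with bounded gradient. If $d=1$, then $f'$ can be any element of $C_c^\infty(\Omega)$, so this identity determines the measure $W\mu$.

Let $d\ge2$. Write $|x\wedge y|^2=|x|^2|y|^2-(x^\top y)^2$ and $A(z)=|z|^2I_d-zz^\top$. For $z\in[x,y]$ we have $(y-x)^\top A(z)(y-x)=|x\wedge y|^2$. By \eqref{eq:sigma}, the metric built from $\pi$ satisfies
\[
 I(W):=\int\trace(AW)\,\d\mu=\int|x\wedge y|^2\,\d\pi .
\]
For \eqref{eq:bridge}, the part of $k$ that is odd in $y$ contributes nothing, so
\[
 I(W)=\frac a{1+a}\iint|x\wedge y|^2\,\d(\mu+a\lambda)(x)\,\d\lambda(y).
\]
For \eqref{eq:contract}, the measure $\pi_1$ contributes nothing, so
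\[
 I(W)=\frac1{2M}\iint\tau(x)\tau(y)\,|x\wedge y|^2\,\d\mu(x)\,\d\mu(y).
\]
Both quantities are finite, and they are positive because $d\ge2$. The first is strictly increasing in $a$. The second is strictly increasing in $\varepsilon$, since $\tau$ increases and $M$ decreases. Distinct parameters therefore give distinct metrics. Case (i) is contained in case (ii).
\end{proof}

Without the positivity constraint, non-uniqueness of multivariate Stein kernels is well known, see \cite{MRRS}. Requiring definiteness does not restore uniqueness either. The set of optimal metrics is convex, so in case (i) we may average each of the metrics above with \eqref{eq:chord}.

\section{Convex duality and the optimal constant}\label{sec:dual}

We now allow an arbitrary connected open set $\Omega$. A map $F$ from $\Omega$ to a Hilbert space is \emph{short} if $|F(x)-F(y)|\le\dO(x,y)$ for all $x,y$. Define
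\[
 U(\mu)=\sup\{\Var_\mu(F):\ F\text{ short}\}.
\]
This is the continuum version of maximum variance unfolding \cite{AP,Nay}. We will need two technical lemmas, proved in Appendices \ref{app:smooth} and \ref{app:tube}.

\begin{lemma}\label{lem:smooth}
Let $F:\Omega\to\R^N$ be locally Lipschitz and let $\varepsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is short, there is a smooth $F_\varepsilon$ with $|F_\varepsilon-F|\le\varepsilon$ and $\|DF_\varepsilon\|_{\mathrm{op}}\le1+\varepsilon$ on $\Omega$.
\item If $\sigma\in\Ms$, there is a smooth $F_\varepsilon$ with $|F_\varepsilon-F|\le\varepsilon$ and $\En_\sigma(F_\varepsilon-F)\le\varepsilon^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:tube}
Let $\nu$ be any probability measure on $\Omega$, and let $T:\Omega\to\Omega$ be a Borel map with finite range and $\int\dO(x,Tx)^2\d\nu<\infty$. For every $\varepsilon>0$ there is $\sigma\in\Ms$ such that
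\[
 \int|f-f\circ T|^2\,\d\nu\le\En_\sigma(f)\quad\text{for }f\in C^1(\Omega),\qquad \Tm(\sigma)\le\int\big(\dO(x,Tx)+\varepsilon\big)^2\d\nu .
\]
\end{lemma}

\begin{theorem}[The optimal constant]\label{th:dual}
Under (H),
\[
 C_*(\mu)=\frac{U(\mu)}{\trace(\Cov_\mu)} .
\]
This value is finite if and only if $\int\dO(x_0,x)^2\,\d\mu(x)<\infty$ for one, hence every, $x_0\in\Omega$.
\end{theorem}

\begin{proof}
For short $F$ we have $\Var_\mu(F)\le\int|F-F(x_0)|^2\d\mu$, so
\begin{equation}\label{eq:frechet}
 U(\mu)\le\int\dO(x_0,x)^2\,\d\mu(x).
\end{equation}
Conversely, $\dO(x_0,\cdot)$ is short, and it is square integrable if its variance is finite. This proves the finiteness criterion for $U(\mu)$.

\emph{Step 1: the lower bound.} This is the usual weak duality argument \cite{SBXD,Nay}. Let $W$ satisfy the constraint and let $F:\Omega\to\R^N$ be short. Apply \eqref{eq:PI} to the components of the map $F_\varepsilon$ of Lemma \ref{lem:smooth}(a):
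\[
 \Var_\mu(F_\varepsilon)\le C(\mu,W)\int\trace(W\,DF_\varepsilon^\top DF_\varepsilon)\,\d\mu\le(1+\varepsilon)^2\,C(\mu,W)\trace(\Cov_\mu).
\]
Let $\varepsilon\to0$. A Hilbert-valued short map has separable range, so its variance is the supremum of those of its finite-dimensional projections. Hence $U(\mu)\le C_*(\mu)\trace(\Cov_\mu)$. From now on we assume $U(\mu)<\infty$.

\emph{Step 2: finitely supported measures.} Let $\mathcal Q$ be the real vector space of quadratic forms on $C^1(\Omega)$ spanned by the forms $Q_{xy}(f)=(f(x)-f(y))^2$. Define
\[
 p(Q)=\inf\{\Tm(\sigma):\ \sigma\in\Ms,\ Q\le\En_\sigma\}.
\]
Lemma \ref{lem:tube}, with $\nu=\delta_x$ and $T\equiv y$, gives $p(Q_{xy})\le\dO(x,y)^2$. Thus $p$ is a finite, nonnegative, sublinear functional on $\mathcal Q$, and $p(Q)=0$ whenever $Q\le0$.

Let $\mu'=\sum_iw_i\delta_{x_i}$ be a finitely supported probability measure on $\Omega$. Then $\Var_{\mu'}=\frac12\sum_{i,j}w_iw_jQ_{x_ix_j}$ belongs to $\mathcal Q$. By the Hahn--Banach theorem there is a linear functional $\Lambda\le p$ on $\mathcal Q$ with $\Lambda(\Var_{\mu'})=p(\Var_{\mu'})$. If $Q\ge0$, then $\Lambda(Q)\ge-p(-Q)=0$.

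Put $\ell_x(f)=f(x)-f(x_0)$. The form $\ell_x\ell_y=\frac12(Q_{xx_0}+Q_{yx_0}-Q_{xy})$ lies in $\mathcal Q$. The kernel $K(x,y)=\Lambda(\ell_x\ell_y)$ is positive semidefinite, because
\[
 \sum_{i,j}c_ic_jK(y_i,y_j)=\Lambda\Big(\big(\textstyle\sum_ic_i\ell_{y_i}\big)^2\Big)\ge0 .
\]
So $K(x,y)=\langle F(x),F(y)\rangle$ for some map $F$ from $\Omega$ to a Hilbert space. This map is short, since
\[
 |F(x)-F(y)|^2=\Lambda(Q_{xy})\le p(Q_{xy})\le\dO(x,y)^2 .
\]
We conclude that
\begin{equation}\label{eq:finite}
 p(\Var_{\mu'})=\Lambda(\Var_{\mu'})=\Var_{\mu'}(F)\le U(\mu').
\end{equation}

\emph{Step 3: approximation.} Fix $\varepsilon>0$. Let $T$ send $x$ to a $\dO$-nearest point among the first $n$ terms of a dense sequence in $\Omega$. By dominated convergence, $\int\dO(x,Tx)^2\d\mu\le\varepsilon^2$ for large $n$. Let $\mu'$ be the image of $\mu$ under $T$. The triangle inequality in $L^2(\mu)$ gives $U(\mu')^{1/2}\le U(\mu)^{1/2}+\varepsilon$.

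By \eqref{eq:finite} there is $\sigma_0\in\Ms$ with $\Var_{\mu'}\le\En_{\sigma_0}$ and $\Tm(\sigma_0)\le(U(\mu)^{1/2}+\varepsilon)^2+\varepsilon$. By Lemma \ref{lem:tube} there is $\sigma_1\in\Ms$ with $\int|f-f\circ T|^2\d\mu\le\En_{\sigma_1}(f)$ and $\Tm(\sigma_1)\le4\varepsilon^2$. Then
\[
 \Var_\mu(f)\le(1+\varepsilon)\Var_{\mu'}(f)+(1+\varepsilon^{-1})\int|f-f\circ T|^2\,\d\mu\le\En_\sigma(f),
\]
where $\sigma=(1+\varepsilon)\sigma_0+(1+\varepsilon^{-1})\sigma_1$. Since $\limsup_{\varepsilon\to0}\Tm(\sigma)\le U(\mu)$, the upper bound follows from \eqref{eq:reduction}.
\end{proof}

Suppose that $\Omega$ is a bounded Lipschitz domain and $\mu$ is absolutely continuous. Then the value $C_*(\mu)$ is unchanged if \eqref{eq:PI} is only required for $f\in C^\infty(\R^d)$. Indeed, a short map into $\R^N$ extends to a Lipschitz map on $\R^d$. The derivatives of its mollifications converge boundedly almost everywhere, so Step 1 still applies.

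\section{Solution on simply connected planar domains}\label{sec:planar}

In the plane, the supremum $U(\mu)$ can be computed. Put $\Phi(p)=\int\dO(p,x)^2\,\d\mu(x)$.

\begin{theorem}\label{th:planar}
Let $\Omega\subset\R^2$ be simply connected and assume (H).
\begin{enumerate}[label=(\roman*)]
\item $C_*(\mu)=\inf_{p\in\Omega}\Phi(p)\,/\trace(\Cov_\mu)$.
\item $C_*(\mu)=1$ if and only if the half-open segment $(m,x]$ lies in $\Omega$ for every $x\in\Omega$.
\item If $\mu$ is absolutely continuous, an optimal metric exists if and only if $\Omega$ is star-shaped about $m$.
\end{enumerate}
\end{theorem}

Part (i) is a counterpart of Fiedler's formula for trees \cite{Fiedler}. We first construct an optimal short map, then describe its geometry, and then prove the theorem.

Let $\widehat\Omega$ be the completion of $(\Omega,\dO)$, and let $\iota:\widehat\Omega\to\R^2$ be the $1$-Lipschitz extension of the inclusion. We use three standard facts from \cite{BH}. First, a Hadamard manifold is CAT(0), and its maps $\log_p=\exp_p^{-1}$ are $1$-Lipschitz. Second, a complete length space is CAT(0) if the mutual distances of each of its quadruples are limits of those of quadruples in CAT(0) spaces \cite[Theorem II.3.9]{BH}. Third, in a CAT(0) space distance functions are convex along geodesics, and the midpoint $w$ of $x,y$ satisfies
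\begin{equation}\label{eq:CN}
 d(z,w)^2\le\tfrac12d(z,x)^2+\tfrac12d(z,y)^2-\tfrac14d(x,y)^2\qquad\text{for all }z.
\end{equation}
The CAT(0) property of Jordan domains is known \cite{Bishop}. The use of the logarithm at a barycentre to compare variances comes from Izeki and Nayatani \cite{IN}. The difficulty here is that the barycentre may lie on an irregular boundary.

\begin{proposition}\label{prop:unfold}
In the setting of Theorem \ref{th:planar}, suppose that $\Phi$ is finite. Then $\widehat\Omega$ is CAT(0), and $\Phi$ has a unique minimizer $b\in\widehat\Omega$. Moreover there is a short map $F:\Omega\to\R^2$ with
\[
 \int F\,\d\mu=0,\qquad|F(x)|=\dO(b,x)\quad\text{for all }x\in\Omega .
\]
\end{proposition}

\begin{proof}
If $\Omega=\R^2$, take $b=m$ and $F(x)=x-m$. Otherwise the Riemann mapping theorem provides the complete hyperbolic metric $e^{2u}|\d z|^2$ of $\Omega$, with $\Delta u=e^{2u}$. Consider
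\[
 g_n=\big(1+n^{-1}e^{2u}\big)\,|\d z|^2 .
\]
The function $\log(1+n^{-1}e^{2u})$ is a convex increasing function of $u$, hence subharmonic. So $g_n$ has nonpositive curvature. It is complete because it dominates a multiple of the hyperbolic metric. Thus $(\Omega,g_n)$ is a Hadamard surface.

The distances $d_n$ of $g_n$ decrease to $\dO$, since $g_n$ tends to the Euclidean metric uniformly along each path in $\Omega$. By Dini's theorem the convergence is locally uniform. It follows that $\widehat\Omega$ is CAT(0). Integrating \eqref{eq:CN} in $z$ shows that every minimizing sequence of $\Phi$ is Cauchy. Hence $\Phi$ has a unique minimizer $b$, and $\Phi(b)=\inf_\Omega\Phi$.

Let $(K_k)$ be an increasing compact exhaustion of $\Omega$ with $\mu(K_1)>0$, and fix $x_0\in K_1$. Let $\mu_k$ be the normalized restriction of $\mu$ to $K_k$. Choose $n_k$ so that $d_{n_k}\le\dO+1/k$ on $K_k\times K_k$. Let $b_k\in\Omega$ minimize $p\mapsto\int d_{n_k}(p,x)^2\d\mu_k$. Let $F_k=\log_{b_k}$ be the logarithm for $g_{n_k}$, with the tangent plane identified isometrically with $\R^2$. The first-order condition at $b_k$ reads $\int F_k\,\d\mu_k=0$. Also
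\[
 |F_k(x)|\ge\dO(b_k,x),\qquad|F_k(x)-F_k(y)|\le\dO(x,y)+1/k\qquad(x,y\in K_k).
\]
Averaging the second inequality over $y$ gives $|F_k(x)|\le\dO(x,x_0)+c$ on $K_k$, with $c$ independent of $k$.

By a diagonal argument, a subsequence of $(F_k)$ converges pointwise to a short map $F$. Dominated convergence gives $\int F\,\d\mu=0$ and $\int|F_k|^2\d\mu_k\to\Var_\mu(F)$. Since $\dO(b_k,x_0)\le c$,
\[
 \Phi(b_k)\le\int|F_k|^2\,\d\mu_k+\int_{\Omega\setminus K_k}\big(\dO(x,x_0)+c\big)^2\d\mu\ \longrightarrow\ \Var_\mu(F).
\]
By \eqref{eq:frechet}, $\Var_\mu(F)\le\Phi(b)$. So equality holds, $(b_k)$ is a minimizing sequence, and $b_k\to b$. In the limit $|F|\ge\dO(b,\cdot)$, and the two sides have the same $L^2(\mu)$ norm. They are continuous and $\mu$ has full support, so they coincide.
\end{proof}

Write $r=\dO(b,\cdot)$ and $\Omega'=\Omega\setminus\{b\}$. The next proposition says that either $b$ sees all of $\Omega$, or some open set lies in a shadow on which $F$ is one-dimensional.

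\begin{proposition}\label{prop:shadow}
The function $r^2-|x|^2$ is locally convex on $\Omega$. On $\Omega'$, the function $r$ is locally $C^{1,1}$ with $|\nabla r|=1$. Moreover one of the following holds.
\begin{enumerate}[label=(\Alph*)]
\item For every $x\in\Omega$ we have $(\iota(b),x]\subset\Omega$ and $r(x)=|x-\iota(b)|$.
\item There are a segment or half-line $L\subset\Omega'$, closed in $\Omega$, and a component $D$ of $\Omega\setminus L$ with the following properties. The gradient $\nabla r$ is constant on $L$, and $\inf_Dr>0$. Every short map $G:\Omega\to\R^2$ with $|G|=r$ equals $re$ on $D$, for some fixed unit vector $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Segments in $\Omega$ are geodesics of $\widehat\Omega$. Hence $r$ is locally convex, and so is $r^2-|x|^2$ by \eqref{eq:CN}.

Let $y_0\in\Omega'$, and let $B\subset\Omega$ be a closed ball about $y_0$ of radius less than $r(y_0)$. Every path from a point near $b$ to a point of $B$ meets $\partial B$. So
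\[
 r(y)=\min_{w\in\partial B}\big(r(w)+|y-w|\big)\qquad(y\in B).
\]
Near $y_0$ this is a minimum of functions with uniformly bounded Hessians. Being both convex and semiconcave there, $r$ is $C^{1,1}$ \cite[Corollary 3.3.8]{CS}. The same formula shows that $|\nabla r|=1$.

Along an integral curve of $\nabla r$, the $1$-Lipschitz function $r$ increases at unit speed. The curve is therefore straight, and $\nabla r$ is constant on it. A maximal integral curve $L$ is thus a component of the intersection of a line with $\Omega'$. It has finite length in the backward direction because $r\ge0$. If $\inf_Lr=0$ for every $L$, then each $L$ converges backward to $b$, and (A) holds.

Otherwise, pick $L$ with $r_0=\inf_Lr>0$. Then $b$ is not an end of $L$. So $L$ is closed in $\Omega$ and both its ends lie in $\partial\Omega\cup\{\infty\}$. The set $\Omega\setminus L$ is disconnected. If it were connected, some closed polygonal curve in $\Omega$ would cross $L$ exactly once, and its winding numbers about the two ends of $L$ would differ. But both vanish, because $\Omega$ is simply connected.

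Any two points of $\{r<r_0/3\}$ are joined by a path of length less than $2r_0/3$, along which $r<r_0$. So these points lie in one component of $\Omega\setminus L$. Let $D$ be another component. Then $r\ge r_0/3$ on $D$, and every path from a point near $b$ to $D$ meets $L$. Hence
\begin{equation}\label{eq:through}
 r(x)=\inf_{w\in L}\big(r(w)+\dO(w,x)\big)\qquad(x\in D).
\end{equation}
Let $G$ be short with $|G|=r$. For $w,w'\in L$ with $r(w')>r(w)$ we have
\[
 |G(w')|=|G(w)|+|w'-w|\ge|G(w)|+|G(w')-G(w)| .
\]
This is the equality case of the triangle inequality, so $G=re$ on $L$ for a unit vector $e$. For $x\in D$, \eqref{eq:through} now gives $|G(x)|\ge\min_{s\ge r_0}\big(s+|G(x)-se|\big)$. Since $r_0>0$, the same equality case yields $G(x)=r(x)e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:planar}]
(i) If $\Phi$ is infinite, so is $C_*(\mu)$ by Theorem \ref{th:dual}. Otherwise \eqref{eq:frechet} and Proposition \ref{prop:unfold} give $U(\mu)=\Var_\mu(F)=\Phi(b)$, and Theorem \ref{th:dual} applies.

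(ii) Suppose $C_*(\mu)=1$. Then
\[
 \trace(\Cov_\mu)\le\int|x-\iota(b)|^2\,\d\mu\le\Phi(b)=\trace(\Cov_\mu).
\]
Hence $\iota(b)=m$ and $r(x)=|x-m|$. The short map $G(x)=x-m$ does not send any open set into a half-line. So (B) fails and (A) holds.

Conversely, suppose $(m,x]\subset\Omega$ for all $x\in\Omega$. For $0<s<1$, the map $h_s(x)=m+s(x-m)$ sends $\Omega$ into itself. Therefore
\[
 \dO(h_s(x_0),x)\le s\,\dO(x_0,x)+|x-m| .
\]
Adding $\dO(x_0,h_s(x_0))\le|x_0-m|$ and letting $s\to0$ gives $\dO(x_0,x)\le|x_0-m|+|x-m|$, so $\Phi$ is finite. The display then gives $\limsup_{s\to0}\Phi(h_s(x_0))\le\trace(\Cov_\mu)$, and $C_*(\mu)=1$ by (i).

(iii) Sufficiency is Theorem \ref{th:exist}(iii). For necessity, let $W$ be optimal and put $\sigma=C_*(\mu)\rho W\in\Ms$. By (i), $\Tm(\sigma)=\Var_\mu(F)$. By Lemma \ref{lem:smooth}(b),
\begin{equation}\label{eq:lip}
 \Var_\mu(G)\le\En_\sigma(G)\qquad\text{for every locally Lipschitz }G:\Omega\to\R^N .
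\end{equation}
The chain $\Var_\mu(F)\le\En_\sigma(F)\le\Tm(\sigma)$ therefore consists of equalities:
\begin{equation}\label{eq:slack}
 \En_\sigma(F)=\Var_\mu(F),\qquad\trace\big(\sigma(I_2-DF^\top DF)\big)=0\quad\text{a.e.}
\end{equation}

\emph{Step 1: $b\in\Omega$.} Suppose not. Then $F$ does not vanish. As $\Omega$ is simply connected, $F=re^{i\psi}$ in complex notation, with $\psi$ locally Lipschitz. Since $F$ is short, $r|\nabla\psi|\le1$ almost everywhere. Consider $F_s=re^{i(\psi+s\arctan\psi)}$. We have $|F_s|=r$ and $\int F_s\,\d\mu=O(s)$, so $\Var_\mu(F_s)=\Var_\mu(F)+O(s^2)$. On the other hand,
\[
 \En_\sigma(F_s)=\En_\sigma(F)+2s\int\frac{r^2}{1+\psi^2}\,\nabla\psi^\top\sigma\nabla\psi\,\d x+O(s^2).
\]
Taking small $s<0$ in \eqref{eq:lip} and using \eqref{eq:slack}, we see that the last integral vanishes. So $\En_\sigma(\psi)=0$, and $\psi$ is constant by \eqref{eq:lip}. This contradicts $\int F\,\d\mu=0$.

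\emph{Step 2: alternative (B) is impossible.} On $D$ we would have $DF^\top DF=\nabla r\nabla r^\top$. By \eqref{eq:slack}, $\sigma$ is then a scalar multiple of $\nabla r\nabla r^\top$ almost everywhere on $D$. Let $v$ be the value of $\nabla r$ on $L$, and define
\[
 G=\nabla r-v\ \text{ on }D,\qquad G=0\ \text{ on }\Omega\setminus D .
\]
The map $G$ is locally Lipschitz on $\Omega$, because $\partial D\cap\Omega\subset L$ and $b\notin\overline D$. Differentiating $|\nabla r|^2=1$ gives $DG\,\nabla r=0$ almost everywhere on $D$. Hence $\En_\sigma(G)=0$. By \eqref{eq:lip}, $G$ is constant, so $G=0$. Thus $r$ is affine on $D$, and $r^2-|x|^2$ is strictly concave there in the direction orthogonal to $v$. This contradicts Proposition \ref{prop:shadow}.

\emph{Step 3: $b=m$.} By Steps 1 and 2, $\Omega$ is star-shaped about $b$. For each $x$, the segment $[b,x]$ is compact in $\Omega$, so $\dO(p,x)=|p-x|$ for $p$ near $b$. For $p$ in a small ball about $b$, the difference quotients of $\dO(\cdot,x)^2$ at $b$ are bounded by $2|x-b|+1$. Dominated convergence gives $\nabla\Phi(b)=2(b-m)$, and this gradient vanishes.
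\end{proof}

Part (iii) uses test functions that need not be smooth up to $\partial\Omega$, as allowed by \eqref{eq:PI} and by the space $H^1(\mu,W)$ of \cite[Section 4]{CTZ}. We do not claim it for the smaller class $C^\infty(\R^2)$.

\section{Examples}\label{sec:examples}

\begin{example}[Gaussian mixtures]
Let $\mu=\sum_iw_i\,\mathcal N(m_i,\kappa^2I_d)$. Put $q_t=t^2+(1-t)^2$ and $m_{ij}^t=(1-t)m_i+tm_j$, and let $g_{ij}^t$ be the density of $\mathcal N(m_{ij}^t,\kappa^2q_tI_d)$. Let $X$ and $Y$ be drawn independently from the $i$-th and $j$-th components. Given $(1-t)X+tY=z$, the vector $Y-X$ is Gaussian with covariance $\kappa^2q_t^{-1}I_d$ and mean
\[
 u_{ij}^t(z)=m_j-m_i+\frac{2t-1}{q_t}\,(z-m_{ij}^t).
\]
So in every dimension the optimal metric \eqref{eq:chord} reduces to one-dimensional integrals:
\[
 W(z)=\frac1{2\rho(z)}\sum_{i,j}w_iw_j\int_0^1g_{ij}^t(z)\Big(\frac{\kappa^2}{q_t}I_d+u_{ij}^t(z)\,u_{ij}^t(z)^\top\Big)\d t .
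\]
For the standard Gaussian on $\R^2$ this gives $W(0)=(\frac12+\frac\pi4)I_2$. The constant metric $I_2$ is also optimal, so uniqueness fails even among smooth positive definite metrics for the Gaussian.
\end{example}

\begin{example}[An H-shaped domain]
Let $\mu$ be uniform on
\[
 \Omega=(-3,3)^2\setminus\{|x_1|\le1,\ |x_2|\ge1\}.
\]
By symmetry and uniqueness, $b=m=0$. We have $\dO(0,x)=|x|$ except on four congruent triangles. One of them consists of the points $x=(1,1)+u$ with $0<u_1<u_2<2$, where $\dO(0,x)=\sqrt2+|u|$. The integral of $\dO(0,x)^2-|x|^2=2\sqrt2\,|u|-2(u_1+u_2)$ over this triangle is $\frac83\big(\sqrt2\log(1+\sqrt2)-1\big)$. Since $\int_\Omega|x|^2\d x=536/3$, Theorem \ref{th:planar} gives
\[
 C_*(\mu)=1+\frac4{67}\Big(\sqrt2\,\log(1+\sqrt2)-1\Big)\approx1.0147,
\]
and no optimal metric exists.

These proportions are chosen for ease of computation and are not meant to match those of \cite{CTZ}. For any H-shaped polygon, Theorem \ref{th:planar} shows that $C_*(\mu)>1$ and that the infimum is not attained. Adding any positive amount of uniform mass on the convex hull brings the value back to $1$, by Theorem \ref{th:exist}. This accounts for the different behaviour of the benchmarks $\mu_3$ and $\mu_4$ in \cite{CTZ}.
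\end{example}

\begin{example}[The annulus]
Simple connectivity is needed in Theorem \ref{th:planar}. Let $\Omega=\{r_0<|x|<r_1\}\subset\R^2$ with $r_0>0$, and let $\mu$ be rotation invariant and satisfy (H). A short map $F$ extends to the inner circle. Let $c$ be its average there, and apply \eqref{eq:series} to $F$ with $\tau(x)=r_0/|x|$ and $Tx=\tau(x)x$. The first term on the right is at most $(1-\tau)|x|^2$. By Wirtinger's inequality, the angular average of the second is at most $r_0^2/\tau=\tau|x|^2$. Hence $\Var_\mu(F)\le\trace(\Cov_\mu)$, and $C_*(\mu)=1$ by Theorem \ref{th:dual}. Yet $\inf\Phi\ge\trace(\Cov_\mu)+r_0^2$.
\end{example}

\section{Conclusion}

On a convex domain, problem \eqref{eq:min} has explicit solutions with constant $1$ without any smoothness assumption, and it has a continuum of them when $d\ge2$. On a general domain its value is an unfolding variance. For densities on simply connected planar domains, both the value and the existence of a minimizer can be read from the geometry. Some questions remain open.
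\begin{itemize}
\item Theorem \ref{th:dual} gives the value on every domain. We do not characterize the existence of a minimizer on multiply connected planar domains, or in dimension $d\ge3$ beyond Theorem \ref{th:exist}. In particular, we do not know whether existence forces $C_*(\mu)=1$ for absolutely continuous $\mu$.
\item Since the spectral gap does not single out one metric, a second criterion is needed. The bias of the discretized dynamics is a natural candidate.
\item Formula \eqref{eq:chord} expresses $W\rho$ through two independent samples of $\mu$. It would be useful to know how many samples yield a nearly optimal metric in high dimension.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{lem:smooth}}\label{app:smooth}

Let $(\chi_k)_{k\ge1}$ be a locally finite smooth partition of unity on $\Omega$ with compact supports. Let $F^k$ be a mollification of $F$, defined near the support of $\chi_k$, and put $F_\varepsilon=\sum_k\chi_kF^k$. Choose the $k$-th mollification scale so small that
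\[
 |F^k-F|\,(1+|\nabla\chi_k|)\le2^{-k}\varepsilon\quad\text{on the support of }\chi_k .
\]
Then $|F_\varepsilon-F|\le\varepsilon$. Since $\sum_k\nabla\chi_k=0$,
\[
 DF_\varepsilon=\sum_k\chi_k\,DF^k+\sum_k(F^k-F)\nabla\chi_k^\top .
\]
If $F$ is short, then $\|DF^k\|_{\mathrm{op}}\le1$, and (a) follows.

As the $k$-th scale tends to zero, the derivative of $\chi_k(F^k-F)$ stays bounded and tends to zero almost everywhere. Since $\sigma$ is integrable, we may also require $\En_\sigma\big(\chi_k(F^k-F)\big)^{1/2}\le2^{-k}\varepsilon$. Summing over $k$ gives (b). \qed

\section{Proof of Lemma \ref{lem:tube}}\label{app:tube}

Partition $\Omega$ into countably many Borel sets $A_k$ such that $T$ takes a constant value $y_k$ on $A_k$, and $A_k$ lies in a closed ball $B_k\subset\Omega$ with centre $c_k$ and radius at most $\varepsilon/4$. Fix a polygonal path $P_k\subset\Omega$ from $c_k$ to $y_k$ of length at most $\dO(c_k,y_k)+\varepsilon/4$.

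For $x\in A_k$, let $\gamma_x:[0,1]\to\Omega$ traverse $[x,c_k]$ and then $P_k$ at constant speed. This speed is at most $\dO(x,Tx)+3\varepsilon/4$. Choose $0<\delta_k\le\varepsilon/4$ smaller than the distance from the compact set $B_k\cup P_k$ to $\R^d\setminus\Omega$. For $z$ in the unit ball, set
\[
 \gamma_{x,z}(t)=\gamma_x(t)+\delta_k\,t(1-t)\,z .
\]
This path joins $x$ to $Tx$ in $\Omega$ with speed at most $\dO(x,Tx)+\varepsilon$. If $z$ is uniform in the unit ball, then $\gamma_{x,z}(t)$ has an absolutely continuous law for each $x$ and each $t\in(0,1)$. Apply Lemma \ref{lem:paths}, with $\pi$ the product of $\nu$ and the law of $z$. \qed

\end{document}
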